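# A short proof of the Kramkov–Sîrbu differentiability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kramkov and Sîrbu proved that the value functions of optimal investment in an incomplete market are twice differentiable, and that the optimizers are differentiable in their initial values, under bounded relative risk aversion and sigma-boundedness. We give a short proof of the full theorem. The budget constraints yield one inequality for the difference quotients of the optimizers, and one passage to the limit in it gives all the derivatives. No expansion of expected utility is needed, and an orthogonal projection replaces Jacka's representation theorem.

## 1. The theorem

Let $S$ be a $d$-dimensional semimartingale on $(\Omega,\mathcal F_T,(\mathcal F_t)_{0\le t\le T},\mathbb P)$. We use the customary conventions, implicit in [8], that the usual conditions hold and $\mathcal F_0$ is trivial. Write $H\cdot S$ for the stochastic integral, and put

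$$
\begin{aligned}
\mathcal X(x)&=\{X=x+H\cdot S:\ X\ge0\},\\
\mathcal Y(y)&=\{Y\ge0:\ Y_0=y,\ XY\text{ is a supermartingale for all }X\in\mathcal X(1)\}.
\end{aligned}
$$

Let $U$ be strictly increasing and strictly concave on $(0,\infty)$, and let $V(y)=\sup_{z>0}(U(z)-zy)$. The value functions are

$$
u(x)=\sup_{X\in\mathcal X(x)}E_{\mathbb P}[U(X_T)],\qquad v(y)=\inf_{Y\in\mathcal Y(y)}E_{\mathbb P}[V(Y_T)].
$$

The hypotheses are those of [8].

**(H0)** The function $u$ is finite, and there is a measure $\mathbb Q\sim\mathbb P$ under which every $X\in\mathcal X(1)$ is a local martingale.

**(H1)** $U$ is twice differentiable, and $A(z)=-zU''(z)/U'(z)$ satisfies $c_1<A<c_2$ for constants $0<c_1<c_2<\infty$. Continuity of $U''$ is not assumed.

The optimizers $X(x)$ and $Y(y)$ then exist; see Section 3. Fix $x>0$, put $y=u'(x)$, and abbreviate $X=X(x)$, $Y=Y(y)$.

**(H2)** The process $S^X=(1/X,S/X)$ is sigma-bounded: for some strictly positive predictable scalar process $h$, the integral $Z=h\cdot S^X$ exists and is locally bounded.

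Define a probability measure $\mathbf R\sim\mathbb P$ by $d\mathbf R/d\mathbb P=X_TY_T/(xy)$. **Throughout, $E$ without a subscript is expectation under $\mathbf R$.** Let $\mathbf H_0^2$ be the Hilbert space of square-integrable $\mathbf R$-martingales starting at $0$. Let $\mathcal M\subset\mathbf H^2_0$ be the subspace of stochastic integrals with respect to $S^X$, and let $\mathcal N=\mathcal M^\perp$.

Put $\alpha=A(X_T)$. Since $-V'=(U')^{-1}$ and $Y_T=U'(X_T)$, the relative risk tolerance $-Y_TV''(Y_T)/V'(Y_T)$ equals $1/\alpha$. The auxiliary problems of [8] are therefore

$$
a=\inf_{M\in\mathcal M}E[\alpha(1+M_T)^2],\qquad b=\inf_{N\in\mathcal N}E[\alpha^{-1}(1+N_T)^2].\tag{1}
$$

Lemma 1 shows that they have unique minimizers $\widehat M$ and $\widehat N$. Set

$$
X'=\frac Xx(1+\widehat M),\qquad Y'=\frac Yy(1+\widehat N).
$$

**Theorem** (Kramkov–Sîrbu [8, Theorem 1]). *Assume (H0)–(H2).*

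1. *The derivatives $u''(x)$ and $v''(y)$ exist, and*
$$
c_1<-\frac{xu''(x)}{u'(x)}=a<c_2,\qquad \frac1{c_2}<-\frac{yv''(y)}{v'(y)}=b<\frac1{c_1}.
$$
2. *As $\delta\to0$, in $\mathbb P$-probability,*
$$
\frac{X_T(x+\delta)-X_T(x)}{\delta}\to X_T',\qquad \frac{Y_T(y+\delta)-Y_T(y)}{\delta}\to Y_T'.
$$
3. *The products $XY'$, $X'Y$ and $X'Y'$ are $\mathbb P$-martingales, and*
$$
u''(x)=E_{\mathbb P}[U''(X_T)(X_T')^2],\qquad v''(y)=E_{\mathbb P}[V''(Y_T)(Y_T')^2],\qquad U''(X_T)X_T'=u''(x)Y_T'.
$$

## 2. Previous work and what is new

The first-order theory is due to Kramkov and Schachermayer [7]. The simplest proof of the full theorem known to me is the original one [8]. Mostovyi and Sîrbu [12] extend its method of quadratic expansions to model perturbations, for one continuous stock. Mostovyi [11] extends it to perturbations of the numéraire, for $U\in C^2$, and uses [8, Lemma 6]. Higher derivatives are obtained in [13, 14] for a special class of markets.

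Beyond the first-order theory, the proof in [8] uses:

- a reduction to an abstract problem on bipolar sets of random variables;
- two differentiations of expected utility under the expectation, and the same for the dual problem;
- a conjugacy argument matching the resulting primal and dual bounds;
- the theorem that a concave function with a quadratic expansion at a point is twice differentiable there;
- continuity of the optimizers, followed by a separate strong-concavity argument for their derivatives;
- Jacka's representation theorem [4], to show that there are enough bounded dual perturbations.

**The new proof omits all six steps.** The first five are replaced by inequality (5), which is a signed sum of four budget relations, and by one limit (Lemma 4). The sixth is replaced by a short projection argument (Lemma 2). No result of [8] is assumed. The outside results used are the four standard facts in Section 3, on which [8] also relies.

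The measure $\mathbf R$, the problems (1), the use of bounded perturbations, and the content of Lemmas 1 and 2 come from [8]. Testing an inequality for difference quotients against a dense set of feasible directions follows Mignot [9] and Haraux [3], who treat projections in Hilbert space. Our quotients are not known to be square integrable, and we handle this by truncation. The last step of Lemma 4 is a form of Minty's monotonicity trick [10]. Lemma 2 uses localization by predictable sets, as in Kallsen [6].

## 3. Preliminaries

Besides elementary stochastic calculus, we use the following facts.

**(F1) First-order duality** [7, Theorems 2.1 and 2.2]. Assume (H0). Suppose that $U\in C^1$, $U'(0)=\infty$, $U'(\infty)=0$, $U(\infty)>0$ and $\limsup_{z\to\infty}zU'(z)/U(z)<1$. Then $u$ and $v$ are finite and $C^1$, and $u'$ is a decreasing bijection of $(0,\infty)$ with inverse $-v'$. The optimizers exist. For every $z>0$, we have $Y_T(u'(z))=U'(X_T(z))\in(0,\infty)$, and $X(z)Y(u'(z))$ is a $\mathbb P$-martingale.

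**(F2) Change of numéraire** (see [2]). Let $X\in\mathcal X(x)$ satisfy $X>0$ and $X_->0$. A process $W$ is a constant plus an integral with respect to $S^X$ if and only if $XW$ is a constant plus an integral with respect to $S$.

**(F3) The Ansel–Stricker lemma** [1]. If a stochastic integral with respect to a local martingale is bounded below by a constant, it is a supermartingale.

**(F4) Closedness, from the Itô isometry** [5, Chapter III]. For a locally bounded vector local martingale, the stochastic integrals that belong to $\mathbf H^2_0$ form a closed subspace.

### The utility function

The function $s\mapsto\log U'(e^s)$ has derivative $-A(e^s)$. By the mean value theorem,

$$
U'(tz)/U'(z)\ \text{ lies between }\ t^{-c_1}\text{ and }t^{-c_2}\qquad(t,z>0).\tag{2}
$$

In particular $U'(0)=\infty$ and $U'(\infty)=0$. Let $c=\min(c_1,1/2)$. Adding a constant to $U$ does not affect the theorem, so assume $U'(1)=(1-c)U(1)$. Since $(zU'(z))'\le(1-c)U'(z)$, we get $0<zU'(z)\le(1-c)U(z)$ for $z\ge1$. Thus (F1) applies.

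### The spaces $\mathcal M$ and $\mathcal N$

The process $XY/(xy)$ is the density process of $\mathbf R\sim\mathbb P$. Hence $X>0$ and $X_->0$, and (F2) applies. The processes $S^X$ and $Z$ have the same stochastic integrals, because $H\cdot S^X=(H/h)\cdot Z$.

Let $M=H\cdot Z$ be bounded. For a large constant $w$, (F2) gives $X(w\pm M)\in\mathcal X(wx)$. So both $XY(w\pm M)$ are $\mathbb P$-supermartingales, and both $w\pm M$ are $\mathbf R$-supermartingales. Thus $M$ is an $\mathbf R$-martingale.

Let $(\tau_n)$ be a localizing sequence such that each $Z^{\tau_n}$ is bounded. By the preceding paragraph, the components of $Z^{\tau_n}$ belong to $\mathcal M$. So $Z$ is an $\mathbf R$-local martingale, and (F4) gives $\mathbf H_0^2=\mathcal M\oplus\mathcal N$. Write $\mathcal M_T$ and $\mathcal N_T$ for the spaces of terminal values. Then $L^2(\mathbf R)$ is the orthogonal sum of the constants, $\mathcal M_T$ and $\mathcal N_T$.

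The inner product of $K,L\in\mathbf H^2_0$ is $E\big[[K,L]_T\big]$. Hence, for a predictable set $D$, the map $L\mapsto 1_D\cdot L$ is self-adjoint. It preserves $\mathcal M$, so it also preserves $\mathcal N$. In particular both spaces are stable under stopping, and $E[M_\tau N_\tau]=0$ for all $M\in\mathcal M$, $N\in\mathcal N$ and stopping times $\tau\le T$. Therefore

$$
MN\text{ is an }\mathbf R\text{-martingale}\qquad(M\in\mathcal M,\ N\in\mathcal N).\tag{3}
$$

## 4. Proof of the theorem

### Two projection lemmas

**Lemma 1.** *The problems (1) have unique minimizers. With $p=1+\widehat M_T$ and $q=1+\widehat N_T$,*

$$
\alpha p=aq,\qquad b=1/a,\qquad c_1<a<c_2.
$$

*Proof.* The Hilbert norm $E[\alpha f^2]^{1/2}$ is equivalent to that of $L^2(\mathbf R)$. So the closed affine space $1+\mathcal M_T$ has a unique point $p$ of least norm, and $\alpha p\perp\mathcal M_T$. Since $E[p]=1$,

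$$
c_1\le c_1E[p^2]<a\le E[\alpha]<c_2.
$$

Also $E[\alpha p]=E[\alpha p^2]=a$, so $q:=\alpha p/a$ lies in $1+\mathcal N_T$. For $n\in\mathcal N_T$ we have $E[\alpha^{-1}qn]=E[pn]/a=0$, whence

$$
E[\alpha^{-1}(q+n)^2]=1/a+E[\alpha^{-1}n^2].
$$

Thus $q$ is the unique minimizer of the second problem, and $b=1/a$. ∎

**Lemma 2.** *The bounded elements are dense in $\mathcal M$ and in $\mathcal N$.*

*Proof.* Bounded martingales are dense in $\mathbf H_0^2$, so their projections are dense in $\mathcal M$ and in $\mathcal N$. It therefore suffices to approximate the two components of a *bounded* martingale $L=M+N$, where $M=H\cdot Z\in\mathcal M$ and $N\in\mathcal N$.

The predictable sets $D_n=\{|H|\le n\}\cap[0,\tau_n]$ increase to $\Omega\times[0,T]$. On $D_n$, both jumps

$$
\Delta M=H^\top\Delta Z,\qquad \Delta N=\Delta L-H^\top\Delta Z
$$

are bounded. So $1_{D_n}\cdot M\in\mathcal M$ and $1_{D_n}\cdot N\in\mathcal N$ have bounded jumps, and they converge to $M$ and $N$ in $\mathbf H^2_0$ by dominated convergence.

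Finally, a martingale in $\mathbf H_0^2$ with bounded jumps becomes bounded when stopped at its first exit from $[-k,k]$. These stopped martingales converge to it in $\mathbf H_0^2$ as $k\to\infty$. ∎

### The inequality

For $0<|\varepsilon|<1$ let $x_\varepsilon=(1+\varepsilon)x$ and $y_\varepsilon=u'(x_\varepsilon)$. Define the difference quotients $p_\varepsilon$, $r_\varepsilon$, $a_\varepsilon$ by

$$
\frac{X_T(x_\varepsilon)}{X_T}=1+\varepsilon p_\varepsilon,\qquad
\frac{Y_T(y_\varepsilon)}{Y_T}=1-\varepsilon r_\varepsilon,\qquad
\frac{y_\varepsilon}{y}=1-\varepsilon a_\varepsilon.\tag{4}
$$

**Lemma 3.** *Let $\lambda,\mu$ be real numbers, and let $f\in\lambda+\mathcal M_T$ and $g\in\mu+\mathcal N_T$ be bounded. For all small $\varepsilon\ne0$,*

$$
E[(p_\varepsilon-f)(r_\varepsilon-g)]\le(1-\lambda)(a_\varepsilon-\mu).\tag{5}
$$

*Proof.* Write $f=\lambda+M_T$ and $g=\mu+N_T$. Take $\varepsilon$ so small that $|\varepsilon f|,|\varepsilon g|\le1/2$. We claim that

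$$
\begin{aligned}
E[(1+\varepsilon p_\varepsilon)(1-\varepsilon r_\varepsilon)]&=(1+\varepsilon)(1-\varepsilon a_\varepsilon),\\
E[(1+\varepsilon f)(1-\varepsilon g)]&=(1+\varepsilon\lambda)(1-\varepsilon\mu),\\
E[(1+\varepsilon f)(1-\varepsilon r_\varepsilon)]&\le(1+\varepsilon\lambda)(1-\varepsilon a_\varepsilon),\\
E[(1+\varepsilon p_\varepsilon)(1-\varepsilon g)]&\le(1+\varepsilon)(1-\varepsilon\mu).
\end{aligned}
$$

The first line says that $E_{\mathbb P}[X_T(x_\varepsilon)Y_T(y_\varepsilon)]=x_\varepsilon y_\varepsilon$, which holds by (F1). The second is orthogonality.

For the third, the martingale $1+\varepsilon(\lambda+M)$ is positive because its terminal value is. By (F2), its product with $X$ belongs to $\mathcal X((1+\varepsilon\lambda)x)$. Now use $Y(y_\varepsilon)\in\mathcal Y(y_\varepsilon)$.

For the fourth, let $\widetilde{\mathbf R}\sim\mathbf R$ have density $(1-\varepsilon g)/(1-\varepsilon\mu)$. By (3), applied to $N$ and the components of $Z^{\tau_n}$, the process $Z$ is an $\widetilde{\mathbf R}$-local martingale. By (F2) and (F3), the nonnegative process $X(x_\varepsilon)/X$ is an $\widetilde{\mathbf R}$-supermartingale. It starts at $1+\varepsilon$, which gives the fourth line.

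All four integrands are nonnegative, so they are integrable. Add the two inequalities, subtract the two equalities, and divide by $\varepsilon^2$. The result is (5). ∎

### The limit

Since $Y_T(y_\varepsilon)=U'(X_T(x_\varepsilon))$, we have $r_\varepsilon=F_\varepsilon(p_\varepsilon)$, where

$$
F_\varepsilon(z)=\frac1\varepsilon\left(1-\frac{U'((1+\varepsilon z)X_T)}{U'(X_T)}\right),\qquad 1+\varepsilon z>0.
$$

The random function $F_\varepsilon$ is increasing for either sign of $\varepsilon$. By the definition of $U''(X_T)$, almost surely,

$$
F_\varepsilon(z)\to\alpha z\quad\text{as }\varepsilon\to0,\text{ uniformly for }z\text{ in bounded sets.}\tag{6}
$$

To see where we are going, replace $r_\varepsilon$ by $\alpha p_\varepsilon$ in (5) and take $f=p$, $g=aq=\alpha p$. The inequality would then read $E[\alpha(p_\varepsilon-p)^2]\le0$. Truncation and Lemma 2 make this rigorous.

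**Lemma 4.** *As $\varepsilon\to0$, we have $p_\varepsilon\to p$ in probability and $a_\varepsilon\to a$.*

*Proof.* Fix a real number $\lambda$ and bounded $f\in\lambda+\mathcal M_T$, $g\in\lambda a+\mathcal N_T$. Choose $k\ge\|f\|_\infty+1$ with $c_1k>\|g\|_\infty$.

By (2), $F_\varepsilon(\pm k)$ lies between the nonrandom numbers $(1-(1\pm\varepsilon k)^{-c_i})/\varepsilon$, $i=1,2$, which tend to $\pm c_ik$. So for all small $\varepsilon$,

$$
-2c_2k\le F_\varepsilon(-k)\le g\le F_\varepsilon(k)\le2c_2k.\tag{7}
$$

Let $\bar p_\varepsilon=\max(-k,\min(p_\varepsilon,k))$. Then

$$
(\bar p_\varepsilon-f)(F_\varepsilon(\bar p_\varepsilon)-g)\le(p_\varepsilon-f)(F_\varepsilon(p_\varepsilon)-g).
$$

Indeed, on $\{|p_\varepsilon|>k\}$ the two factors on the right have the same sign, and truncation moves each toward zero without crossing it.

By (6), (7) and bounded convergence, $E|F_\varepsilon(\bar p_\varepsilon)-\alpha\bar p_\varepsilon|\to0$. Since $|\bar p_\varepsilon-f|\le 2k$, inequality (5) gives

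$$
E[(\bar p_\varepsilon-f)(\alpha\bar p_\varepsilon-g)]\le(1-\lambda)(a_\varepsilon-\lambda a)+o(1).
$$

Apply the identity

$$
2(z-f)(\alpha z-g)=\alpha(z-f)^2+\alpha^{-1}(\alpha z-g)^2-\alpha^{-1}(\alpha f-g)^2
$$

at $z=\bar p_\varepsilon$, and drop the middle term. Our choice of $k$ ensures that $(\bar p_\varepsilon-f)^2\ge(p_\varepsilon-f)^2\wedge1$. Hence

$$
\limsup_{\varepsilon\to0}\Big\{c_1E[(p_\varepsilon-f)^2\wedge1]+2(\lambda-1)(a_\varepsilon-\lambda a)\Big\}\le E[\alpha^{-1}(\alpha f-g)^2].
$$

By Lemmas 1 and 2, we may let $f\to\lambda p$ and $g\to\lambda aq=\lambda\alpha p$ in $L^2(\mathbf R)$. The right side tends to $0$. The expectation on the left converges uniformly in $\varepsilon$, because $z\mapsto z^2\wedge1$ is Lipschitz. Thus, for every $\lambda$,

$$
\limsup_{\varepsilon\to0}\Big\{c_1E[(p_\varepsilon-\lambda p)^2\wedge1]+2(\lambda-1)(a_\varepsilon-\lambda a)\Big\}\le0.
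$$

Taking $\lambda=1$ gives $p_\varepsilon\to p$ in probability. Taking $\lambda>1$ gives $\limsup a_\varepsilon\le\lambda a$, and taking $\lambda<1$ gives $\liminf a_\varepsilon\ge\lambda a$. Letting $\lambda\to1$ gives $a_\varepsilon\to a$. ∎

### Conclusion

*Part 1.* By (4), the convergence $a_\varepsilon\to a$ says exactly that $u''(x)$ exists and equals $-ay/x$. This is nonzero and $-v'=(u')^{-1}$, so $v''(y)=-1/u''(x)=bx/y$. Since $u'(x)=y$ and $v'(y)=-x$, these are the stated formulas. The bounds follow from Lemma 1.

*Part 2.* Convergence in probability is the same under $\mathbf R$ and $\mathbb P$. By (6) and Lemma 4, passing to almost surely convergent subsequences, $r_\varepsilon=F_\varepsilon(p_\varepsilon)\to\alpha p=aq$ in probability. Therefore

$$
\frac{X_T(x_\varepsilon)-X_T}{x_\varepsilon-x}=\frac{X_T}{x}\,p_\varepsilon\to X_T',\qquad
\frac{Y_T(y_\varepsilon)-Y_T}{y_\varepsilon-y}=\frac{Y_T}{y}\,\frac{r_\varepsilon}{a_\varepsilon}\to Y_T'.
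$$

The maps $\varepsilon\mapsto x_\varepsilon$ and $\varepsilon\mapsto y_\varepsilon$ are homeomorphisms from a neighbourhood of $0$ onto neighbourhoods of $x$ and $y$. So these are the required limits.

*Part 3.* We have $U''(X_T)=-\alpha Y_T/X_T$ and $V''(Y_T)=X_T/(\alpha Y_T)$. By the definition of $\mathbf R$ and Lemma 1,

$$
\begin{aligned}
E_{\mathbb P}[U''(X_T)(X_T')^2]&=-\tfrac yx\,E[\alpha p^2]=u''(x),\\
E_{\mathbb P}[V''(Y_T)(Y_T')^2]&=\tfrac xy\,E[\alpha^{-1}q^2]=v''(y),\\
U''(X_T)X_T'&=-\tfrac1x\,Y_T\,\alpha p=-\tfrac ax\,Y_T\,q=u''(x)Y_T'.
\end{aligned}
$$

The processes $1+\widehat N$, $1+\widehat M$ and, by (3), their product are $\mathbf R$-martingales. Multiplying them by the density process $XY/(xy)$ shows that $XY'$, $X'Y$ and $X'Y'$ are $\mathbb P$-martingales. The theorem is proved. ∎
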